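\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\nabla}
\newcommand{\WW}{\mathcal W}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\IP}[1]{\left<#1\right>}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Entropy, pseudolocality and regularity for generalized Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that along generalized Ricci flow the entropy at a fixed scale is monotone up to an explicit linear term. This gives a volume estimate with no hypothesis on the torsion. Using a second entropy we prove that almost Euclidean entropy at all small scales forces a curvature bound for a definite time, and we extend Perelman's pseudolocality theorem to flows with a scale-invariant torsion bound. In contrast, we show that the Hein--Naber $\eps$-regularity theorem fails in every dimension $n\geq4$. Moreover, a smooth limit of noncollapsed solutions need not be a solution, so the path space inequalities characterizing the flow are not closed under such limits.
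\end{abstract}

\maketitle

\section{Introduction}

Functional inequalities drive the regularity theory of Ricci flow. Perelman \cite{P} derived no local collapsing and pseudolocality from the monotonicity of a log-Sobolev constant. Hein--Naber \cite{HN} turned log-Sobolev inequalities for heat kernel measures into an $\eps$-regularity theorem, a starting point of Bamler's structure theory \cite{B}. The path space inequalities of Haslhofer--Naber \cite{HaN} define weak solutions, and they hold on noncollapsed limits by work of Choi--Haslhofer \cite{CH}. Kopfer--Streets \cite{KS} extended the heat kernel and path space inequalities to \emph{generalized Ricci flow},
\begin{align*}
\partial_tg=-2\Rc+\tfrac12H^2,\qquad \partial_tH=-dd^*H,
\end{align*}
where $H$ is a closed three-form and $H^2_{ij}=H_{ikl}H_j{}^{kl}$. In this paper we ask which of the regularity consequences survive.

For $\tau>0$ and $\int w^2\,dV=1$ set
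\begin{align*}
\WW(g,H,w,\tau)=\int\Big[\tau\Big(4|\N w|^2+\big(R-\tfrac1{12}|H|^2\big)w^2\Big)-w^2\log w^2\Big]dV-\tfrac n2\log(4\pi\tau)-n.
\end{align*}
Let $\mu_t(\Omega,\tau)$ be the infimum of $\WW(g_t,H_t,w,\tau)$ over $w\in C_0^\infty(\Omega)$, and write $\mu_t(\tau)=\mu_t(M,\tau)$. Perelman's energy has a monotone analogue for this flow \cite{OSW}, but the derivative of $\WW$ contains a term $-\frac16|H|^2$ of the wrong sign. One can compensate with a dilaton field \cite{S,Li}, at the price of estimates that depend on the time integral of $|H|^2$. Our first result needs no such correction. All solutions below are complete with bounded geometry (see \S\ref{s:conv}), and no constant depends on these bounds.

\begin{thm}\label{t:vol}
Let $(M^n,g_t,H_t)$ be a generalized Ricci flow on $[0,T]$. Then:
\begin{enumerate}
\item For each fixed $\tau>0$, the function $t\mapsto\mu_t(\tau)+\frac{nt}{8\tau}$ is nondecreasing.
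\item Suppose $\mu_0(\tau)\geq-A$ for all $\tau\in(0,T]$. If $r^2\leq T$ and $|\Rm|\leq r^{-2}$ on $B_t(x,r)$, then
\begin{align*}
\Vol_tB_t(x,r)\geq e^{-A-C_n(1+\sqrt t/r)}\,r^n.
\end{align*}
\end{enumerate}
\end{thm}

The constant in (2) degenerates when $r\ll\sqrt t$, so this is weaker than Perelman's theorem. It is uniform at the scales $r\sim\sqrt t$, and these are the scales needed for our main regularity theorem. Set $Q=|\Rm|+|H|^2$.

\begin{thm}\label{t:pl}
Given $n$ and $\alpha,A>0$ there is $\delta>0$ such that the following hold for every generalized Ricci flow $(M^n,g_t,H_t)$ on $[0,T]$ and every $r>0$.
\begin{enumerate}
\item If $\mu_0(B_0(x_0,r),\tau)\geq-\delta$ for all $\tau\in(0,r^2]$, and $t|H|^2\leq A$ on $M\times[0,T]$, then
\begin{align*}
Q(x_0,t)\leq\alpha/t\qquad\text{for }0<t\leq\min(T,\delta r^2).
\end{align*}
\item If $\mu_0(\tau)\geq-\delta$ for all $\tau\in(0,r^2]$, then, with no assumption on the torsion,
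\begin{align*}
Q\leq\alpha/t\qquad\text{on }M\times(0,\min(T,\delta r^2)].
\end{align*}
In particular, if $M$ is closed, the flow exists at least until time $\delta r^2$.
\end{enumerate}
\end{thm}

For $H=0$, part (1) is Perelman's pseudolocality theorem in the entropy form due to Wang \cite{W}. He--Yan \cite{HY} recently treated flows close to Ricci flow, at a scale depending on their deviation from it. Here the deviation is allowed to be $A/t$, which is not integrable in time. The new ingredient is an entropy in which the torsion carries the weight $\tau^3$. Its derivative has no negative term quadratic in $H$ (Proposition \ref{p:ent}(3)). We have not been able to remove the torsion bound from the local statement (1).

For Ricci flow, almost Euclidean entropy at a \emph{single} scale already gives regularity. Our last theorem shows that this fails in the presence of torsion, as does the compactness theory built on it.

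\begin{thm}\label{t:fail}
Let $n\geq4$ and $\eps>0$. There are generalized Ricci flows $(M^n,g_t,H_t)_{t\in\R}$ satisfying
\begin{align}\label{e:good}
R\geq\tfrac1{12}|H|^2,\qquad \mu_t(\tau)\geq-C\ \text{ for all }\tau>0,\qquad \mu_t(\tau)\geq-\eps\ \text{ for all }\tau\geq1,
\end{align}
with $C$ universal, which have the following properties.
\begin{enumerate}
\item One of them has a point $(x,0)$ with $R(x,0)\geq\eps^{-1}$, whose conjugate heat kernel measures $\nu_t$ satisfy $\int_{-\infty}^0\int|H|^2\,d\nu_t\,dt\leq\eps$.
\item For $n=4$, a sequence of them converges, together with its distance functions and Brownian motions, to a smooth family of complete metrics on $\R^4$. On a nonempty open set the convergence is nowhere smooth, and the limit does not satisfy $\partial_tg=-2\Rc+\frac12\widetilde H^2$ for any family of three-forms $\widetilde H$.
\end{enumerate}
\end{thm}

By (1), the $\eps$-regularity theorem of \cite{HN} is false for generalized Ricci flow, and it remains false if the pointed entropy is corrected by the dilaton. By (2) and \cite[Theorem 1.2]{KS}, the path space inequalities hold along a noncollapsed sequence and fail on its limit, whatever torsion is assigned to the limit. Thus the theorems of \cite{B,CH} on limits do not extend. The convergence in (2) is specified in \S\ref{s:five}. The underlying solutions are the five-branes of Callan--Harvey--Strominger \cite{CHS}, and smearing them is a familiar device in physics. What we add is the entropy estimate and its consequences.

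\section{Entropy formulas along generalized Ricci flow}

\subsection{Conventions}\label{s:conv}
We write $D$ for the Levi-Civita connection, $\N=D+\frac12g^{-1}H$ for the Bismut connection, and
\begin{align*}
\square=\partial_t-\Delta,\qquad \square^*=-\partial_t-\Delta+R-\tfrac14|H|^2.
\end{align*}
Bounded geometry means that, on compact time intervals, $\Rm$, $H$ and all their derivatives are bounded and the injectivity radius is bounded below.

We use the local derivative estimates, the compactness theorem and the extension criterion for the flow (see \cite{GFS}). As for Ricci flow, the derivative estimates hold up to the initial time wherever the initial data have bounded derivatives. The Weitzenb\"ock formula gives
\begin{align}\label{e:H}
\square|H|^2\leq C_n|\Rm|\,|H|^2.
\end{align}
By the maximum principle, a solution which is flat with $H=0$ at one time remains so.

Fix a smooth distance-like function $\mathfrak r$ with bounded derivatives and a large constant $\Lambda_0$. On closed $M$ take $\mathfrak r=0$. Call a solution $u=e^{-f}$ of $\square^*u=0$ \emph{admissible} if its final value is a positive multiple of $\zeta+\gamma e^{-\Lambda_0\mathfrak r}$, with $0\leq\zeta\in C_0^\infty(M)$ and $\gamma>0$. By the maximum principle and Schauder estimates, $u$ is comparable to $e^{-\Lambda_0\mathfrak r}$ and all derivatives of $f$ are bounded. This justifies every integration by parts below. The integral in $\WW$ is subadditive as a function of $w^2$. Hence, as $\gamma\to0$, the final entropy of the normalized $\sqrt u$ is at most that of the normalized $\sqrt\zeta$, up to $o(1)$.

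\subsection{Evolution equations}
For admissible $u=e^{-f}$ set
\begin{gather*}
E=\Rc-\tfrac14H^2+D^2f,\qquad B=d^*H+i_{\N f}H,\\
R^{H,f}=R-\tfrac1{12}|H|^2+2\Delta f-|\N f|^2,\qquad P=\tfrac16\int|H|^2u\,dV.
\end{gather*}
The first formula below is known \cite{S}. We include the computation to fix the constants.

\begin{lemma}\label{l:evol}
One has
\begin{gather*}
\square^*(R^{H,f}u)=-\big(2|E|^2+\tfrac12|B|^2\big)u,\qquad \square^*(fu)=\big(|\N f|^2+R-\tfrac14|H|^2\big)u,\\
P'=\int\big(\IP{E,H^2}-|B|^2\big)u\,dV.
\end{gather*}
\end{lemma}
\begin{proof}
The second formula follows from $-\partial_tf=\Delta f-|\N f|^2+R-\frac14|H|^2$.

Let a dot denote $\partial_t-L_{\N f}$. Then $\dot g=-2E$, $\dot H=-dB$, and $u\,dV$ is stationary. Therefore $(|H|^2)^{\cdot}=6\IP{E,H^2}-2\IP{dB,H}$. Since $\int\IP{dB,H}u=3\int|B|^2u$, this gives the formula for $P'$.

Write $\divg_f=e^f\divg e^{-f}$. The variation formula for the weighted scalar curvature gives
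\begin{align*}
(R^{H,f})^{\cdot}=2|E|^2-2\divg_f\divg_fE+\tfrac16\IP{dB,H}.
\end{align*}
By the Bianchi identity and $dH=0$,
\begin{align*}
\divg_fE=\tfrac12dR^{H,f}+\tfrac14\IP{B,i_{(\cdot)}H},\qquad \divg_f\IP{B,i_{(\cdot)}H}=\tfrac13\IP{dB,H}-|B|^2.
\end{align*}
Hence $(R^{H,f})^{\cdot}=2|E|^2+\frac12|B|^2-\divg_f\N R^{H,f}$, which is the first formula.
\end{proof}

Let $\eta\geq0$ be a bounded solution of $\square\eta=0$ with bounded derivatives. Normalize $u$ so that $\int\eta u\,dV=1$, a condition which is preserved in time. Define
\begin{align*}
\WW_\eta=\int\eta\big(\tau R^{H,f}+f\big)u\,dV-\tfrac n2\log(4\pi\tau)-n,\qquad \widehat E=E-\tfrac1{2\tau}g.
\end{align*}
For $\eta\equiv1$ we have $\WW_1=\WW(g,H,\sqrt u,\tau)$.

\begin{prop}\label{p:ent}
The following hold.
\begin{enumerate}
\item If $\tau$ is constant, then
\begin{align*}
\frac d{dt}\WW_\eta=\int\eta\Big(2\tau\big|E-\tfrac1{4\tau}g\big|^2+\tfrac\tau2|B|^2\Big)u\,dV-\frac n{8\tau}-\int u\,\Delta\eta\,dV.
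\end{align*}
\item If $\tau'=-1$, then
\begin{align*}
\frac d{dt}\WW_\eta=\int\eta\Big(2\tau|\widehat E|^2+\tfrac\tau2|B|^2-\tfrac16|H|^2\Big)u\,dV.
\end{align*}
\item If $\tau'=-1$ and $c=\frac12(\tau-\tau^3)$, then
\begin{align*}
\frac d{dt}\big(\WW_1+cP\big)=\int\Big(2\tau|\widehat E|^2+\tfrac{\tau^3}2|B|^2+c\big<\widehat E,H^2\big>\Big)u\,dV.
\end{align*}
\end{enumerate}
\end{prop}
\begin{proof}
For (1), use Lemma \ref{l:evol} and $\int\eta|\N f|^2u=\int\eta u\,\Delta f+\int u\,\Delta\eta$ to get
\begin{align*}
\frac d{dt}\WW_\eta=\int\eta\big(2\tau|E|^2+\tfrac\tau2|B|^2-\tr E\big)u\,dV-\int u\,\Delta\eta\,dV,
\end{align*}
and complete the square. For (2), use Lemma \ref{l:evol} and the pointwise identity
\begin{align*}
R^{H,f}+|\N f|^2+R-\tfrac14|H|^2=2\tr E+\tfrac16|H|^2.
\end{align*}
For (3), since $\tr H^2=|H|^2$, the formula for $P'$ can be written as
\begin{align}\label{e:P}
P'=\frac{3P}\tau+\int\Big(\big<\widehat E,H^2\big>-|B|^2\Big)u\,dV.
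\end{align}
Now $\frac{dc}{dt}+\frac{3c}\tau=1$, so adding $(cP)'$ to (2) cancels the term $-P$.
\end{proof}

\subsection{Proof of Theorem \ref{t:vol}}
For (1), take a test function $w$ at the later time and an admissible $u$ with $\zeta=w^2$. Integrate Proposition \ref{p:ent}(1) with $\eta\equiv1$, and let $\gamma\to0$.

For (2), let $w$ be the normalization of a cutoff function which is supported in $B_t(x,r)$, equals $1$ on $B_t(x,r/2)$, and has gradient at most $3/r$. The Bishop--Gromov inequality gives $\int|\N w|^2\leq C_nr^{-2}$, and Jensen's inequality gives $-\int w^2\log w^2\leq\log\Vol_tB_t(x,r)$. By (1), for $\tau\leq T$,
\begin{align}\label{e:vol}
-A-\frac{nt}{8\tau}\leq\mu_t(\tau)\leq\frac{C_n\tau}{r^2}+\log\Vol_tB_t(x,r)-\frac n2\log\tau.
\end{align}
Choose $\tau=\max(r^2,r\sqrt t)$. \qed

\medskip
The right inequality in \eqref{e:vol} is local. Together with the Cheeger--Gromov--Taylor estimate, it bounds the injectivity radius wherever the local entropy and the curvature are bounded. We use this whenever we extract a limit.

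\section{Localization}

Let $\Omega\subset M$ be open, and let $\phi\in C_0^\infty(\Omega)$ satisfy $0\leq\phi\leq1$ and $|\N\phi|_{g_0}\leq L$. The \emph{caloric cutoff} of $\phi$ is the bounded solution $\eta$ of $\square\eta=0$ with $\eta_0=\phi^2$. By \cite[Lemma 2.6 and Proposition 2.7]{KS},
\begin{align}\label{e:boch}
\square|\N\eta|^2=-2|\N\N\eta|^2,\qquad |\N\eta|^2\leq4L^2\eta\leq4L^2.
\end{align}
These formulas let us localize the entropy with no curvature assumption.

\begin{prop}\label{p:loc}
Let $0<\eps\leq\frac12$ and $\Omega_t=\{\eta(\cdot,t)>1-\eps\}$. For all $\tau>0$:
\begin{enumerate}
\item $\mu_t(\Omega_t,\tau)\geq\mu_0(\Omega,\tau)-\frac{nt}{8\tau}-2\eps-8\tau L^2-2L\sqrt{2nt}$.
\item $\mu_t(\Omega_t,\tau)\geq\mu_0(\Omega,\tau+t)-\frac16\int_0^t\sup_M|H|^2\,ds-2\eps-8(\tau+t)L^2$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $w\in C_0^\infty(\Omega_t)$ be a test function. Take $u$ admissible on $[0,t]$ with $\zeta=w^2/\eta$ and $\int\eta u=1$. The mass $m=\int u\,dV$ is constant in time, and $m\leq1+2\eps\leq2$ for small $\gamma$. Integration by parts gives
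\begin{align*}
\WW_\eta=\WW(g,H,\sqrt{\eta u},\tau)-\tau\int\frac{|\N\eta|^2}\eta u\,dV+\int u\,\eta\log\eta\,dV.
\end{align*}
At time $t$ both corrections are nonpositive, so $\WW_\eta\leq\WW(g_t,H_t,w,\tau)+o(1)$ as $\gamma\to0$.

At time $0$ the function $\sqrt{\eta u}=\phi\sqrt u$ is supported in $\Omega$. Using \eqref{e:boch} and $\eta\log\eta\geq\eta-1$, we obtain $\WW_\eta\geq\mu_0(\Omega,\tau_0)-8\tau_0L^2-2\eps$, where $\tau_0$ is the scale at time $0$. Part (2) now follows from Proposition \ref{p:ent}(2).

For (1), \eqref{e:boch} gives $2\int_0^t\int|\N\N\eta|^2u\leq4L^2m$. Since $\Delta\eta=\tr\N\N\eta$, it follows that
\begin{align*}
\int_0^t\int u|\Delta\eta|\leq(tm)^{1/2}(2nL^2m)^{1/2}\leq2L\sqrt{2nt}.
\end{align*}
Now apply Proposition \ref{p:ent}(1).
\end{proof}

\begin{lemma}\label{l:drift}
Suppose $Q\leq K(t)$ on $B_t(x,K(t)^{-1/2})$ for $t\in(t_1,t_2]$, where $K$ is positive and continuous. Then
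\begin{align*}
|\eta(x,t_2)-\eta(x,t_1)|\leq C_nL\Big(\sqrt{t_2-t_1}+\int_{t_1}^{t_2}K^{1/2}\,dt\Big).
\end{align*}
\end{lemma}
\begin{proof}
Let $d=d_t(x,\cdot)$ and $r=\sqrt{t_2-t_1}$. Since $\partial_tg\geq-2\Rc$, the proof of \cite[Lemma 8.3]{P} applies. It gives $\square d\geq-C_n(K^{1/2}+r^{-1})$ in the barrier sense where $d\geq r$.

Choose a smooth function $\psi$, constant on $[0,r]$, with $0\leq\psi'\leq1$, $\psi''\leq2/r$ and $s\leq\psi(s)\leq s+2r$. After enlarging $C_n$,
\begin{align*}
2L\Big(\psi(d)+C_n\int_{t_1}^t(K^{1/2}+r^{-1})\,ds\Big)
\end{align*}
is a supersolution which tends to infinity in space. By \eqref{e:boch} it dominates $\pm(\eta-\eta(x,t_1))$ at time $t_1$. The maximum principle gives the claim.
\end{proof}

\section{Pseudolocality}

We follow the point selection and blowup scheme of \cite[\S10]{P}. It is applied twice: first on a time interval where the torsion is small but not integrable in time, and then on one where it is bounded.

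\subsection{A Liouville theorem}

\begin{prop}\label{p:liou}
There is $\alpha_n\in(0,1)$ with the following property. Suppose a generalized Ricci flow on $(0,1]$ satisfies $tQ\leq\alpha_n$ and $\mu_t(\tau)\geq-\frac{nt}{8\tau}$ for all $t$ and $\tau$. Then it is Euclidean space with $H=0$.
\end{prop}
\begin{proof}
Let $\theta=\sup t|H|^2\leq\alpha_n$. We claim that $\theta\leq C_n\theta^2$. The hypotheses are scale invariant, so it suffices to show that $|H|^2(x,1)\leq C_n\theta^2$ for each $x$.

Let $a>0$ be small, and set $\tau=1+a-t$ for $t\in[a,1]$. Let $\zeta$ be the Gaussian of scale $a$ in normal coordinates at $(x,1)$, multiplied by a fixed cutoff function. Take $u$ admissible of mass one, with $\gamma$ sufficiently small depending on $a$. As $a\to0$,
\begin{align*}
\WW_1|_{t=1}\leq o(1),\qquad P(1)=\tfrac16|H|^2(x,1)+o(1).
\end{align*}
At $t=a$ we have $\tau=1$, $c=0$ and $\WW_1\geq-na/8$.

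The key point is that $c\leq\tau(1-\tau)\leq\tau t$. Since $|H^2|\leq|H|^2\leq\theta/t$, this gives
\begin{align*}
c\,\big|\big<\widehat E,H^2\big>\big|\leq\tau\theta|\widehat E|\leq\tau|\widehat E|^2+\tfrac14\tau\theta^2.
\end{align*}
Integrating Proposition \ref{p:ent}(3) yields
\begin{align*}
S:=\int_a^1\int\Big(\tau|\widehat E|^2+\tfrac{\tau^3}2|B|^2\Big)u\,dV\,dt\leq\frac{\theta^2}8+o(1).
\end{align*}
By \eqref{e:P}, $(\tau^3P)'=\tau^3\int(\langle\widehat E,H^2\rangle-|B|^2)u$. Integrate this over $[\frac12,1]$, where $|H^2|\leq2\theta$:
\begin{align*}
\tfrac18P(\tfrac12)\leq a^3P(1)+\int_{1/2}^1\tau^3\int\big(|B|^2+2\theta|\widehat E|\big)u\,dV\,dt\leq3S+\theta^2+o(1).
\end{align*}
By \eqref{e:H} and $Q\leq2$ on $[\frac12,1]$, we have $P(1)\leq C_nP(\frac12)$. Letting $a\to0$ proves the claim. If $\alpha_n<1/C_n$, it follows that $H\equiv0$.

The solution is therefore a Ricci flow. Perelman's entropy of the conjugate heat kernel based at $(x,1)$ is nonpositive and nondecreasing in $t$ (see \cite{P}, and \cite{CTY} for the complete case). It is at least $-nt/(8(1-t))$, which tends to $0$ as $t\to0$. So it vanishes identically, and $\Rc+D^2f=g/(2(1-t))$. The curvature of this shrinking soliton stays bounded as $t\to1$, so it is flat. A flat shrinking soliton is Euclidean space.
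\end{proof}

\subsection{Propagation of flatness}

We use a consequence of the $\eps$-regularity theorem of \cite{HN}. There is $\eps_n\in(0,1)$ such that every ancient \emph{Ricci} flow of bounded geometry with $\mu_t(\tau)\geq-\eps_n$ for all $t,\tau$ is flat.

\begin{lemma}\label{l:flat}
Let $(M_j,g_j,H_j,x_j)$ be pointed generalized Ricci flows on $[0,1]$ with $|H_j|^2\leq A$. Suppose that the initial data converge smoothly, in the pointed sense, to Euclidean space with $H=0$. Then so do the data at time $1$.
\end{lemma}
\begin{proof}
Fix $\eps=\eps_n/4$ and $\sigma\in(0,1]$ with $A\sigma/6\leq\eps_n/2$. By iteration it suffices to prove convergence on $[0,\sigma]$.

Choose $\Lambda_j\to\infty$ so slowly that the initial data on $B_0(x_j,\Lambda_j)$ become uniformly close to Euclidean in every $C^k$ norm. Gross's inequality \cite{G} then gives $\mu_0(B_0(x_j,\Lambda_j),\tau)\geq-o(1)$, uniformly for $\tau\leq2$. Let $\phi_j$ equal $1$ on $B_0(x_j,\Lambda_j/4)$ and be supported in $B_0(x_j,\Lambda_j/2)$, with gradient bound $L_j\to0$. Let $\eta$ be its caloric cutoff, and set $\xi=\eta-1+\eps\leq\eps$. We claim that for large $j$,
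\begin{align}\label{e:claim}
\xi^2Q\leq\eps^2\qquad\text{on }\{\xi>0\}\cap\{t\leq\sigma\}.
\end{align}

Suppose not. Since $\eta$ tends to zero at infinity, $\xi_+^2Q$ attains its maximum over $M_j\times[0,\sigma]$ at some point $(\bar x,\bar t)$. Let $\bar\xi$ and $K$ be the values of $\xi$ and $Q$ there. Then $K\geq1$, $K^{-1/2}\leq\bar\xi/\eps$, and $Q\leq4K$ wherever $\xi\geq\bar\xi/2$.

Fix $N\geq1$. Suppose that $\xi(\bar x,t)\geq\frac34\bar\xi$ on an interval $[t',\bar t]$ of length at most $N/K$. For large $j$, \eqref{e:boch} gives $\xi\geq\bar\xi/2$ on $B_t(\bar x,NK^{-1/2})$ for these times. Lemma \ref{l:drift} then gives
\begin{align*}
|\xi(\bar x,t')-\bar\xi|\leq C(n,N)L_jK^{-1/2}<\bar\xi/8.
\end{align*}
By continuity, $\xi\geq\bar\xi/2$ and $Q\leq4K$ on $B_t(\bar x,NK^{-1/2})$ for all $t\in[\max(0,\bar t-N/K),\bar t]$.

Rescale by $K$ around $(\bar x,\bar t)$ and pass to a subsequence. There are two cases.

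If $\bar tK$ stays bounded, the rescaled flows have bounded curvature back to the initial time. Their initial data tend to Euclidean space, since $\bar x\in\operatorname{supp}\phi_j$ and $K\geq1$. So they converge smoothly to the flat solution, which contradicts $Q=1$ at the base point.

If $\bar tK\to\infty$, then $K\to\infty$ and the rescaled torsion tends to zero. By Proposition \ref{p:loc}(2), the limit is an ancient Ricci flow of bounded curvature with $\mu_t(\tau)\geq-A\sigma/6-2\eps\geq-\eps_n$ for all $t,\tau$. It is therefore flat, which is the same contradiction. This proves \eqref{e:claim}.

As long as $\eta(x_j,t)\geq1-\eps/4$, \eqref{e:boch} and \eqref{e:claim} give $Q\leq4$ on $B_t(x_j,\eps/(8L_j))$. Lemma \ref{l:drift} then improves the bound to $\eta(x_j,t)\geq1-C_nL_j$. By continuity this holds on all of $[0,\sigma]$. Hence every subsequence has a further subsequence converging to a complete solution of bounded curvature with Euclidean initial data. This limit is static.
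\end{proof}

\subsection{Proof of Theorem \ref{t:pl}}

\begin{proof}[Proof of Theorem \ref{t:pl} (1)]
We may assume that $r=1$ and $\alpha\leq\alpha_n$. Call $(x,t)$ \emph{bad} if $tQ(x,t)>\alpha$. Suppose there are flows satisfying the hypotheses with $\delta=\delta_j\to0$, and with a bad point $(x_0,t_0)$ such that $t_0\leq\delta_j$. Set $\Lambda=\frac1{10}\delta_j^{-1/2}$.

Given a bad point $(x_k,t_k)$, pass to a bad point $(x_{k+1},t_{k+1})$ with
\begin{align*}
t_{k+1}\leq t_k/2,\qquad d_0(x_k,x_{k+1})\leq\Lambda\sqrt{t_k},
\end{align*}
if there is one. Since $Q$ is bounded, this process stops at some $(\bar x,\bar t)$. Summing the geometric series shows that $B_0(\bar x,\Lambda\sqrt{\bar t})\subset B_0(x_0,1)$. Rescale so that $\bar t=1$. Then $Q(\bar x,1)>\alpha$, and
\begin{align*}
tQ\leq\alpha\ \text{ on }B_0(\bar x,\Lambda)\times(0,\tfrac12],\qquad \mu_0(B_0(\bar x,\Lambda),\tau)\geq-\delta_j\ \text{ for }\tau\leq\delta_j^{-1}.
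\end{align*}

The shrinking balls lemma \cite{ST} says that if $\Rc\leq C/t$ on $B_0(\bar x,\Lambda)$, then this ball contains $B_t(\bar x,\Lambda-C'\sqrt t)$, where $C'=C'(n,C)$. Its proof uses only $\partial_tg\geq-2\Rc$. So $tQ\leq\alpha$ on $B_t(\bar x,\Lambda/2)$ for $t\leq\frac12$ and large $j$.

Let $\eta$ be the caloric cutoff of a function supported in $B_0(\bar x,\Lambda)$ and equal to $1$ at $\bar x$, with $L=3/\Lambda\to0$. Apply Lemma \ref{l:drift} with $K=1/t$, together with \eqref{e:boch}. For each $N$ this gives $\eta\geq1-o(1)$ on $B_t(\bar x,N)$ for $t\leq\frac12$. Proposition \ref{p:loc}(1) now shows that, for fixed $N$ and $\tau$,
\begin{align*}
\mu_t(B_t(\bar x,N),\tau)\geq-\frac{nt}{8\tau}-o(1).
\end{align*}

A subsequence therefore converges on $(0,\frac12]$ to a complete solution with $tQ\leq\alpha_n$ and $\mu_t(\tau)\geq-\frac{nt}{8\tau}$. By Proposition \ref{p:liou}, after rescaling, the limit is Euclidean with $H=0$. On $[\frac12,1]$ we have $|H|^2\leq2A$. Lemma \ref{l:flat}, again after rescaling, gives $Q(\bar x,1)\to0$. This is a contradiction.
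\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pl} (2)]
Assume $\alpha<1$, and take $\delta$ no larger than the constant given by part (1) with $A=1$. Let $[0,t_1]$ be the maximal subinterval of $[0,\min(T,\delta r^2)]$ on which $t\sup_M|H|^2\leq1$. The entropy hypothesis of part (1) holds on every ball, so $tQ\leq\alpha<1$ on $M\times[0,t_1]$. Since $\sup_M|H|^2$ is continuous in $t$, we get $t_1=\min(T,\delta r^2)$. The last assertion follows from the extension criterion.
\end{proof}

\section{Five-branes and the failure of $\eps$-regularity}\label{s:five}

\subsection{The solutions}
Let $g_{\mathbb E}$ be the Euclidean metric on $\R^4$. For a positive function $V$ set
\begin{align*}
g=Vg_{\mathbb E},\qquad H=*_{\mathbb E}\,dV,\qquad f=\log V.
\end{align*}
Write $V=e^{2\varphi}$. With all derivatives on the right taken in $g_{\mathbb E}$, the conformal change formulas give
\begin{align*}
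\Rc+D^2f=-2\,d\varphi\otimes d\varphi-(\Delta_{\mathbb E}\varphi)g_{\mathbb E},\qquad \tfrac14H^2=2|d\varphi|^2g_{\mathbb E}-2\,d\varphi\otimes d\varphi.
\end{align*}
Also $e^{-f}*_gH=\pm V^{-2}dV$ is closed. Therefore
\begin{align}\label{e:sol}
\Rc-\tfrac14H^2+D^2f=-\frac{\Delta_{\mathbb E}V}{2V^2}\,g,\qquad d^*H+i_{\N f}H=0.
\end{align}
Following \cite{CHS}, take
\begin{align}\label{e:V}
V=1+\sum_{i=1}^N\frac{k_i}{|x-x_i|^2}\quad\text{on }M=\R^4\setminus\{x_1,\dots,x_N\},\qquad k_i>0,\quad k=\sum_ik_i.
\end{align}
Then $V$ is harmonic, so $dH=0$. The metric has one asymptotically Euclidean end and $N$ asymptotically cylindrical ends, so it is complete with bounded geometry. The vector field $\N f$ is bounded. If $\Phi_t$ is its flow, \eqref{e:sol} shows that $(\Phi_t^*g,\Phi_t^*H)$ is a generalized Ricci flow for all $t\in\R$.

A direct computation gives
\begin{align}\label{e:R}
R=\tfrac14|H|^2=\frac{3|dV|_{\mathbb E}^2}{2V^3},\qquad \Delta_g-\N f\cdot\N=V^{-1}\Delta_{\mathbb E}.
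\end{align}
We identify the time slices by means of $\Phi_t$. The Brownian motion of the flow then becomes the diffusion $X$ generated by $V^{-1}\Delta_{\mathbb E}$, which is a time change of Euclidean Brownian motion.

\begin{prop}\label{p:mu}
There is a universal $C$ such that every solution \eqref{e:V} satisfies
\begin{align*}
\mu_t(\tau)\geq-C\min\big(1,\sqrt{k/\tau}\big)\qquad\text{for all }t\in\R,\ \tau>0.
\end{align*}
\end{prop}
\begin{proof}
All time slices are isometric, and by scaling we may take $\tau=1$. Given a test function $w$, set $v=\sqrt V\,w$ and $\DD=\int|dv|^2_{\mathbb E}\,dx$. Then $\int Vv^2\,dx=1$. By \eqref{e:R} we have $R-\frac1{12}|H|^2=\frac23R$, so the energy in $\WW$ is $\frac23$ of the Yamabe energy. By conformal invariance,
\begin{align*}
\WW=4\DD-\int Vv^2\log\frac{v^2}V\,dx-2\log(4\pi)-4.
\end{align*}
Jensen's and Sobolev's inequalities bound the integral by $\log\int v^4\,dx\leq\log(C\DD^2)$. Hence $\WW\geq-C$.

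It remains to treat small $k$. Let $m=\int(V-1)v^2\,dx$. Hardy's inequality $\int v^2|x-x_i|^{-2}\,dx\leq\DD$ gives $m\leq\min(1,k\DD)$. By Jensen's and Sobolev's inequalities again,
\begin{align*}
\int(V-1)v^2\log\frac{v^2}V\,dx\leq m\log\frac{C\DD^2}m\leq C\sqrt m\,(1+\sqrt\DD)\leq C\sqrt k\,(1+\DD).
\end{align*}
Since $V\geq1$ and $\int v^2\,dx=1-m$, Gross's inequality at a scale $\sigma\in[\frac12,1]$ gives
\begin{align*}
\int v^2\log\frac{v^2}V\,dx\leq\int v^2\log v^2\,dx\leq4\sigma\DD-(1-m)\big(2\log(4\pi\sigma)+4\big).
\end{align*}
Adding these estimates and using $m\leq\sqrt{k\DD}$, we obtain
\begin{align*}
\WW\geq4(1-\sigma)\DD+2\log\sigma-C\sqrt k\,(1+\DD).
\end{align*}
Choose $4(1-\sigma)=C\sqrt k$.
\end{proof}

\subsection{Proof of Theorem \ref{t:fail}}

By \eqref{e:R} and Proposition \ref{p:mu}, every solution \eqref{e:V} with $k$ small enough satisfies \eqref{e:good}. So does its product with $\R^{n-4}$, because log-Sobolev inequalities tensorize.

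\begin{proof}[Proof of Theorem \ref{t:fail} (1)]
Take $N=1$ and $x_1=0$. By \eqref{e:R}, $V^{-1}\Delta_{\mathbb E}f=-\frac16|H|^2$. Since $f\geq0$ has bounded gradient, It\^o's formula for the diffusion started at $x$ gives
\begin{align*}
\int_{-s}^0\int|H|^2\,d\nu_t\,dt=6\big(f(x)-\mathbb Ef(X_s)\big)\leq6\log V(x)\qquad\text{for all }s>0.
\end{align*}
Let $\beta=\eps/6$ and choose $|x|^2=k/\beta$. Then the right side is at most $\eps$, while
\begin{align*}
R(x,0)=\frac{6\beta^3}{k(1+\beta)^3}\to\infty\qquad\text{as }k\to0.
\end{align*}
For $n>4$ take the product with $\R^{n-4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fail} (2)]
Let $0\leq\rho\in C_0^\infty(\R^4)$ have small positive integral $k$. Choose finite sums of point masses $\rho_j$, of total mass $k$ and supported in $\operatorname{supp}\rho$, which converge weakly to $\rho\,dx$. Set
\begin{align*}
V_j=1+\rho_j*|x|^{-2},\qquad V=1+\rho*|x|^{-2}.
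\end{align*}
Each $V_j$ is of the form \eqref{e:V}. The function $V$ is smooth and bounded, with $\Delta_{\mathbb E}V=-4\pi^2\rho$. Let $g,H,f,\Phi_t$ be the objects defined by $V$. In the identification above, the $j$-th flow converges to $\Phi_t^*g$ in the following three senses.

\emph{The tensors $g_j$ and $H_j$ converge in $L^1_{\mathrm{loc}}$, and smoothly away from $\operatorname{supp}\rho$.} This holds because $|x|^{-2}$ and its gradient are locally integrable.

\emph{The distance functions converge locally in measure on $\R^4\times\R^4$.} For fixed $\lambda$, the functions $\rho_j*\min(|x|^{-2},\lambda)$ converge uniformly as $j\to\infty$. Their limits tend uniformly to $V-1$ as $\lambda\to\infty$. Hence $V_j\geq(1-o(1))V$, and so $d_j\geq(1-o(1))d$. For the reverse inequality, take a smooth curve $\gamma$ on $[0,1]$ which is almost minimizing for $g$. Consider the curves $\gamma(s)+(1-s)a+sa'$, with $a,a'$ in a small ball. By Fubini's theorem and the $L^1_{\mathrm{loc}}$ convergence of $\sqrt{V_j}$, their $g_j$-lengths converge to their $g$-lengths in $L^1(da\,da')$. Any compact set of pairs of points is covered by the endpoints of finitely many such families.

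\emph{The Brownian motions started at any $x\notin\operatorname{supp}\rho$ converge in law.} Let $Z$ be the Euclidean Brownian motion from $x$ with generator $\Delta_{\mathbb E}$. Then $X^j$ is $Z$ composed with the inverse of the clock $s\mapsto\int_0^sV_j(Z)$. The Green function of $Z$ is bounded near $\operatorname{supp}\rho$, and $V_j\to V$ uniformly outside any neighborhood of this set. Hence $\mathbb E\int_0^s|V_j-V|(Z)\to0$. Since $V_j\geq1$, the inverse clocks converge locally uniformly in probability, and so does $X^j$.

Every open subset of $\{\rho>0\}$ contains an atom of $\rho_j$ for large $j$, and $g_j$ is unbounded there. So the convergence is nowhere smooth on this set. Finally, by \eqref{e:sol} the limit $g_t=\Phi_t^*g$ satisfies
\begin{align*}
\partial_tg_t+2\Rc(g_t)=\Phi_t^*\big(\tfrac12H^2+4\pi^2\rho V^{-2}g\big),
\end{align*}
which is positive definite on $\Phi_t^{-1}\{\rho>0\}$. In dimension four, any three-form $\widetilde H=*\omega$ has $\widetilde H^2=2(|\omega|^2g-\omega\otimes\omega)$, which is degenerate at every point. So the right side is not of the form $\frac12\widetilde H^2$.
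\end{proof}

\end{document}
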